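\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\title[Steklov eigenfunctions on open sets]{Lower bounds for Steklov eigenfunctions on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\Omega,g)$ be a smooth compact Riemannian manifold with boundary. We bound Steklov eigenfunctions from below on any open set in terms of their size on any boundary component. This removes the analyticity assumption, the error term and the restriction to a collar from a theorem of Galkowski and Toth. Our exponent is strictly smaller than theirs unless the largest principal curvature of the component is maximal along a whole geodesic. On every surface, it is the exact exponent of fastest decay for a residual set of metrics and all smoothly bounded interior sets.
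\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,g)$ be a compact, connected $C^\infty$ Riemannian manifold of dimension $n+1\geq2$, with boundary $M$, interior $\Omega^\circ$ and outward unit normal $\nu$. The Dirichlet-to-Neumann operator $\mathcal D$ is a self-adjoint classical pseudodifferential operator on $M$ with principal symbol $|\xi|$. We write its positive eigenvalues as $h^{-1}$. A \emph{Steklov eigenfunction} is then a nonzero solution, which we take to be real, of
\begin{equation}\label{steklov}
\Delta u_h=0\ \text{ in }\Omega,\qquad h\partial_\nu u_h=u_h\ \text{ on }M.
\end{equation}

These functions are $O(h^\infty)$ in the interior \cite{HL}, and they decay exponentially when the data are analytic \cite{PST,GT19}. See \cite{CGGS} for a survey, and \cite{GW} for the slower decay caused by corners. Our subject is how fast the decay can be.

Let $N$ be a union of components of $M$, let $s\in[0,r_{\max,N})$ be the normal coordinate in the maximal Fermi collar of $N$, and put $H_t=\{s=t\}$. Write $k$ for the largest principal curvature of the hypersurfaces $H_s$, that is, the largest eigenvalue of $-\nabla^2s$ on $TH_s$. Set
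\[
Q_{\sup}(s)=\max_{H_s}k,\qquad \psi_N(t)=\int_0^te^{\int_0^sQ_{\sup}(r)\,dr}\,ds .
\]
For analytic data, $0<t<r_{\max,N}$ and a neighbourhood $U$ of $H_t$, Galkowski and Toth \cite[Theorem 2]{GT21} proved that
\begin{equation}\label{GT}
\|u_h\|_{L^2(U)}\geq Ce^{-(\psi_N(t)+\e)/h}\big(\|u_h\|_{L^2(N)}-e^{-1/Ch}\|u_h\|_{L^2(M)}\big).
\end{equation}
For smooth data and $N=M$, Wang and Zhang \cite{WZ} obtained $\|u_h\|_{L^2(H_t)}\geq ce^{-K(t)/h}\|u_h\|_{L^2(M)}$ in the same collar, with an explicit $K\geq\psi_M$. They deduce this from a bound for all harmonic functions of given frequency. Both exponents are attained on balls. Outside the collar, doubling estimates such as those of \cite{Zhu} give bounds $e^{-C/h}$ with an unspecified $C$.

We obtain a smaller exponent, defined for every open set, by using the boundary condition at each point of $M$ together with propagation along the geodesics of $M$. For $E\in\{0,1\}$, call a smooth function $f$ on a Riemannian manifold \emph{$E$-pseudoconvex} at a point if, at that point, $df\neq0$ and
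\[
\nabla^2f(\nabla f,\nabla f)+\nabla^2f(\xi,\xi)>0\quad\text{whenever }\xi\perp\nabla f,\ \ |\xi|^2=|\nabla f|^2+E .
\]
This is H\"ormander's condition for $h^2\Delta+E$. A \emph{support} of a continuous function $\phi$ at $x$ is a smooth $f$ with $f\leq\phi$ near $x$ and $f(x)=\phi(x)$. On $M$ we have $\partial_s=-\partial_\nu$. Geodesics of $M$ are always defined for all times.

\begin{defn}\label{d:adm}
Let $D\subset\Omega$ be relatively open with $\emptyset\neq\Sigma_D:=\overline D\setminus D\subset\Omega^\circ$, and let $\phi\in C(\overline D)$. A point $x\in D\cap M$ is \emph{controlled} if $\phi$ has a support $f$ at $x$ such that either
\begin{enumerate}
\item[(a)] $\partial_sf(x)>1$, or
\item[(b)] $\partial_sf(x)>0$ and $f|_M$ is $1$-pseudoconvex at $x$.
\end{enumerate}
The pair $(D,\phi)$ is \emph{admissible} if $\phi$ has a $0$-pseudoconvex support at every point of $D\cap\Omega^\circ$, every uncontrolled point of $D\cap M$ is a local minimum of $\phi$, and every geodesic of $D\cap M$ contains a controlled point. For $A\subset\Omega^\circ$ put
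\[
\Psi_N(A)=\inf\Big\{\max_{\Sigma_D}\phi-\min_N\phi\ :\ (D,\phi)\text{ admissible},\ N\subset D,\ \Sigma_D\subset A\Big\}.
\]
\end{defn}

\begin{theo}\label{t1}
Let $N$ be a union of components of $M$ and let $U\subset\Omega^\circ$ be open and nonempty. Then $\Psi_N(U)<\infty$, and for each $\e>0$ there is $h_0>0$ such that
\[
\|u_h\|_{L^2(U)}\geq e^{-(\Psi_N(U)+\e)/h}\,\|u_h\|_{L^\infty(N)},\qquad h<h_0 .
\]
If $U\Subset\Omega^\circ$ has smooth boundary, the same bound holds for $\|u_h\|_{L^2(\partial U)}$.
\end{theo}

There is no error term, so the estimate remains useful when $u_h$ is exponentially small on $N$. Since $\Psi_N(U)\leq\Psi_N(H_t)$ for $U\supset H_t$, the next theorem shows that it contains \eqref{GT}. Let $c(x)$ be the largest $r$ with $d(\exp_x(-r\nu),M)=r$, and define
\[
Q_*=\sup_{\gamma\subset N}\ \inf_{\gamma}k,\qquad R=\inf_{\gamma\subset M}\ \sup_\gamma c,
\]
where $\gamma$ runs over geodesics. Then $R\geq r_{\max,M}$ and $Q_*\leq Q_{\sup}(0)$. By compactness, $Q_*=Q_{\sup}(0)$ only if $k|_N$ equals its maximum along a whole geodesic.

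\begin{theo}\label{t2}
\begin{enumerate}
\item[(i)] For $0<t<r_{\max,N}$ we have $\Psi_N(H_t)\leq\psi_N(t)$. If $Q_*<Q_{\sup}(0)$, then for each $t_0>0$ there is $\vartheta<1$ such that $\Psi_N(H_t)\leq\vartheta\,\psi_N(t)$ for $t_0\leq t<r_{\max,N}$.
\item[(ii)] As $t\to0$, $\Psi_N(H_t)\leq t+\frac12Q_*t^2+o(t^2)$.
\item[(iii)] Suppose the sectional curvatures of $\Omega$ are at least $-\Lambda^2$. Put $S(r)=\Lambda^{-1}\sinh\Lambda r$, or $S(r)=r$ if $\Lambda=0$. Then
\[
\Psi_M\big(\{d(\cdot,M)=t\}\big)\leq\int_0^t\frac{S(R)}{S(R-r)}\,dr,\qquad 0<t<R .
\]
\end{enumerate}
\end{theo}

Part (iii) reaches beyond the cut locus. For a Euclidean domain, together with Theorem \ref{t1} for $U=\{d(\cdot,M)>t\}$ and the maximum principle, it gives
\begin{equation}\label{euclid}
\max_{d(x,M)=t}|u_h(x)|\geq e^{-\e/h}\,(1-t/R)^{R/h}\,\max_M|u_h|,\qquad 0<t<R,
\end{equation}
for $h<h_0(t,\e)$. For a simply connected planar domain $R$ is the inradius. Thus, among such domains of given inradius, the disc has the fastest exponential rate of decay.

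On surfaces we determine the best exponent. For compact $K\subset\Omega^\circ$, let $\omega_K$ be harmonic in $\Omega\setminus K$, equal to $1$ on $K$ and to $0$ on $M$. Given a nonempty open $U\Subset\Omega^\circ$ with smooth boundary, let $D_U$ be the union of the components of $\Omega\setminus\overline U$ that meet $M$. Let $\mathcal W_U$ be the set of harmonic functions $W\in C^1(\overline{D_U})$ which vanish on $\Sigma_{D_U}$ and satisfy
\begin{equation}\label{compl}
0\leq\partial_\nu W\leq1,\qquad \partial_\nu W\cdot\partial_\theta W=0\quad\text{on }M,
\end{equation}
where $\theta$ is arclength.

\begin{theo}\label{t3}
Let $\dim\Omega=2$.
\begin{enumerate}
\item[(i)] The set $\mathcal W_U$ has a largest element $W_U$, and $\Psi_N(U)\leq\max_NW_U$. If $N$ is connected and $\overline U$ separates it from $M\setminus N$, in particular if $M$ is connected, then
\[
\max_NW_U=\frac1{\max_N|\nabla\omega_{\overline U}|}.
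\]
\item[(ii)] There is a residual set $\mathcal R$ of $C^\infty$ metrics on $\Omega$ such that, for $g\in\mathcal R$ and all $N$ and $U$ as above,
\[
\limsup_{h\to0}\ \sup_{u_h}\ h\log\frac{\|u_h\|_{L^2(N)}}{\|u_h\|_{L^2(U)}}=\Psi_N(U)=\max_NW_U .
\]
\end{enumerate}
\end{theo}

Finally, for a surface with connected boundary, the $\e$-loss can be removed and Cauchy data on a single arc suffice. Compare \cite[Theorem 3]{GT21}, which concerns the closed hypersurfaces $H_t$.

\begin{theo}\label{t4}
Let $\dim\Omega=2$ and let $M$ be connected. Let $K\subset\Omega^\circ$ be a compact connected set with more than one point, and put $\kappa=1/\max_M|\nabla\omega_K|$. There is $c>0$ such that, for small $h$,
\[
\max_K|h\nabla u_h|\geq c\,e^{-\kappa/h}\|u_h\|_{L^2(M)} .
\]
For $g\in\mathcal R$, no smaller number can replace $\kappa$.
\end{theo}

\begin{rem}
In dimensions three and higher we do not know whether $\Psi_N(U)$ is attained for generic metrics. There we prove sharpness only for the examples of Section \ref{s:ell}. When the exponents coincide, as on balls, the bound of \cite{WZ} has the advantage of carrying no $\e$-loss.
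\end{rem}

\subsection{Organization of the paper}
Section \ref{s:ex} contains examples. In Section \ref{s:max} we deduce Theorem \ref{t1} from a maximum principle for $e^{\phi/h}|u_h|$. As in \cite{GT21}, the interior is handled by Carleman estimates. In place of an analytic parametrix at the boundary, we apply a Dirichlet Carleman estimate to $(h\partial_s+1)u_h$ and use geometric control in the sense of \cite{RT}. Section \ref{s:weights} constructs the weights for Theorem \ref{t2}. Theorems \ref{t3} and \ref{t4} are proved in Sections \ref{s:surf} and \ref{s:cauchy}.

\section{Examples}\label{s:ex}

\subsection{Prolate ellipsoids}\label{s:ell}
Let $n\geq2$, $L>1$ and
\[
\Omega=\{(y,z)\in\R^n\times\R:\ |y|^2+z^2/L^2\leq1\}.
\]
Here $r_{\max,M}=1/L$ and $\psi_M(t)=-L^{-1}\log(1-Lt)$, which blows up at $t=1/L$. Along a unit speed geodesic of $M$ we have $\ddot z=-pz$ with $p$ bounded below by a positive constant. So every geodesic meets the equator $\{z=0\}$, where $c=1$. Hence $R=1$, and \eqref{euclid} holds with exponent $-\log(1-t)$ for all $0<t<1$.

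This exponent is attained for every such $t$. Write $y_1+iy_2=\varrho e^{i\alpha}$. Let $\sigma_m$ be the lowest Steklov eigenvalue among functions with $\partial_\alpha u=imu$, and let $u$ be a corresponding complex eigenfunction. Then $\sigma_m\to\infty$. The test function $P=(y_1+iy_2)^m$ satisfies $\partial_\nu P=mP/|(y,z/L^2)|$ and concentrates on $\{\varrho=1\}$, so $\sigma_m\leq(1+o(1))m$.

Put $d=d(\cdot,M)$ and $I(t)=\int_{d>t}|\nabla u|^2$. The convex hypersurface $\{d=t\}$ is tangent to $\partial_\alpha$ and lies in $\{\varrho\leq1-t\}$. Therefore, for almost every $t$,
\[
I(t)=\Re\int_{d=t}\bar u\,\partial_\nu u\leq\frac{1-t}{2m}\int_{d=t}\Big(|\partial_\nu u|^2+\frac{m^2}{\varrho^2}|u|^2\Big)\leq-\frac{1-t}{2m}I'(t).
\]
Since $|u|\leq|\nabla u|$, we get $\|u\|_{L^2(d>t)}\leq\sigma_m^{1/2}(1-t)^m\|u\|_{L^2(M)}$. The same holds for $\Re u$.

\subsection{Planar domains}
Let $F$ map a smooth simply connected planar domain conformally onto the unit disc, and let $U=\{|F|<r\}$ with $0<r<1$. Then $\omega_{\overline U}=\log|F|/\log r$, and the exponent in Theorem \ref{t3} is $\log(1/r)/\max_M|F'|$.

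\section{A weighted maximum principle: Proof of Theorem \ref{t1}}\label{s:max}

\begin{prop}\label{p:max}
Let $(D,\phi)$ be admissible and let $U'$ be a neighbourhood of $\Sigma_D$. For small $h$, the maximum of $e^{\phi/h}|u_h|$ over $\overline D$ is attained only in $U'$.
\end{prop}

\subsection{Preliminaries}
We use two standard Carleman estimates. Suppose $f$ is $E$-pseudoconvex at an interior point of a Riemannian manifold. Then, for small $h$ and smooth $z$ supported near that point,
\begin{equation}\label{C1}
h^{1/2}\|e^{f/h}z\|\leq C\|e^{f/h}(h^2\Delta+E)z\| .
\end{equation}
Suppose instead that $f$ is $0$-pseudoconvex at $x_0\in M$ and $\partial_sf(x_0)>0$. Then, for small $h$ and smooth $z$ supported near $x_0$ with $z|_M=0$,
\begin{equation}\label{C2}
h^{1/2}\big(\|e^{f/h}z\|+\|e^{f/h}h\partial_sz\|_M\big)\leq C\|e^{f/h}h^2\Delta z\| .
\end{equation}
All norms here are $L^2$ norms. See \cite[Section 7.2]{Zw} for \eqref{C1}, and \cite{LR}, \cite[Chapter 3]{LLR} for \eqref{C2}.

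After rescaling by $h$, \eqref{steklov} is an elliptic boundary problem with uniformly smooth coefficients. Hence
\begin{equation}\label{ell}
h^j|\nabla^ju_h(x)|\leq C_jh^{-(n+1)/2}\|u_h\|_{L^2(B(x,h))},\qquad x\in\Omega .
\end{equation}
Squaring and integrating gives, for smooth $f$ and relatively open $B'\Subset B$,
\begin{equation}\label{ell2}
\|e^{f/h}h^j\nabla^ju_h\|_{L^2(B')}\leq C\|e^{f/h}u_h\|_{L^2(B)}.
\end{equation}

\subsection{The limiting profile}
Suppose Proposition \ref{p:max} fails. Then there is a sequence $u=u_h$, $h\to0$, with $\max_{\overline D}e^{\phi/h}|u|=1$, where the maxima are attained at points converging to some $x_*\in D$. Fix a countable base of $D$ consisting of relatively compact open sets $B$. Pass to a subsequence along which $h\log\sup_B|u|$ converges in $[-\infty,\infty)$ for each $B$. In the manner of the relaxed limits of \cite{BP}, define
\[
w(x)=\inf_{B\ni x}\ \lim_{h\to0}h\log\sup_B|u|,\qquad x\in D .
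\]
Then $w$ is upper semicontinuous and $w+\phi\leq0$, with equality at $x_*$. By \eqref{ell}, the following hold for continuous $f$.
\begin{enumerate}
\item[(P1)] If $w+f<0$ on a compact subset of $D$, then on that set $e^{f/h}\nabla^ju=O(e^{-c/h})$ for some $c>0$ and all $j$.
\item[(P2)] If $w(x)+f(x)=0$, then $\|e^{f/h}u\|_{L^2(B)}\geq e^{-o(1)/h}$ for every neighbourhood $B$ of $x$.
\end{enumerate}
Let $Z_0=\{x\in D:w(x)+\phi(x)=0\}$. If $f$ is a support of $\phi$ at $x_0\in Z_0$, then $w+f$ has the local maximum $0$ at $x_0$. Subtracting $|x-x_0|^4$ from $f$, in local coordinates, makes this maximum strict.

\begin{lem}\label{l:int}
$Z_0\subset M$.
\end{lem}

\begin{proof}
Let $x_0\in Z_0\cap\Omega^\circ$ and take a $0$-pseudoconvex support $f$ with a strict maximum as above. Let $\chi$ have small support and equal $1$ near $x_0$. By \eqref{C1} and (P1),
\[
h^{1/2}\|e^{f/h}\chi u\|\leq C\|e^{f/h}[h^2\Delta,\chi]u\|=O(e^{-c/h}).
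\]
This contradicts (P2).
\end{proof}

\begin{lem}\label{l:bdry}
No point of $Z_0$ is controlled.
\end{lem}

\begin{proof}
Let $f$ be a support at $x_0\in Z_0$ satisfying (a) or (b). Replace it by $f-\delta s+As^2-|x-x_0|^4$. Choose $\delta>0$ so that the new value of $\partial_sf(x_0)$ exceeds $1$ in case (a), and lies in $(0,1)$ in case (b). Then choose $A$ so large that the new $f$ is $0$-pseudoconvex at $x_0$. In a small neighbourhood of $x_0$ we have $w+f<0$ except at $x_0$. Take $\chi$ with small support, equal to $1$ near $x_0$, and put
\[
v=e^{f/h}\chi u,\qquad z=\chi\,(h\partial_s+1)u .
\]
By (P2), $\|v\|\geq e^{-o(1)/h}$. By (P1), weighted terms supported away from $x_0$ are therefore $O(h^\infty)\|v\|$.

The boundary condition says that $z|_M=0$. Moreover,
\[
h^2\Delta z=h^3\chi[\Delta,\partial_s]u+[h^2\Delta,\chi](h\partial_s+1)u ,
\]
and $[\Delta,\partial_s]$ has order two. By \eqref{ell2}, $\|e^{f/h}h^2\Delta z\|\leq Ch\|v\|$. So \eqref{C2} yields
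\begin{equation}\label{z}
\|e^{f/h}z\|+\|e^{f/h}h\partial_sz\|_M\leq Ch^{1/2}\|v\| .
\end{equation}
Next, $h\partial_sv+(1-\partial_sf)v=e^{f/h}(z+hu\,\partial_s\chi)$. Multiply by $v$ and integrate with respect to the product measure on the collar. This gives
\begin{equation}\label{first}
\int(1-\partial_sf)v^2-\frac h2\|v\|_M^2=O(h^{1/2})\|v\|^2 .
\end{equation}
In case (a) the left side is at most $-c\|v\|^2$, a contradiction.

In case (b), \eqref{first} gives $\|v\|\leq Ch^{1/2}\|v\|_M$. On $M$ we have $\Delta=\partial_s^2+(\Delta s)\partial_s+\Delta_M$ and $h\partial_su=-u$. It follows that
\[
(h^2\Delta_M+1)u=-h\partial_s(h\partial_s+1)u+h(\Delta s)u\quad\text{on }M.
\]
By \eqref{z}, $\|e^{f/h}(h^2\Delta_M+1)(\chi u)\|_M\leq Ch\|v\|_M$. Now \eqref{C1} on $M$, with $E=1$, gives $h^{1/2}\|v\|_M\leq Ch\|v\|_M$. This is again a contradiction.
\end{proof}

\begin{lem}\label{l:geo}
Let $Z\subset D\cap M$ be compact and nonempty. Suppose that $w=m\in\R$ on $Z$ and that $w<m$ on $V\setminus Z$, for some neighbourhood $V$ of $Z$ in $D$. Then $Z$ contains a geodesic of $M$.
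\end{lem}

\begin{proof}
Multiplying $u$ by $e^{-m/h}$, we may assume $m=0$. Take $\chi\in C_c^\infty(V)$ equal to $1$ near $Z$, and let $F=\chi u|_M$. By (P1), $\chi u$ differs from the harmonic extension of $F$ by $O(e^{-c/h})$ in $C^1(\Omega)$. Hence $(h\mathcal D-1)F=O(e^{-c/h})$. Harmonic extension is bounded from $L^2(M)$ to $L^2(\Omega)$, so (P2) gives $\|F\|_M\geq e^{-o(1)/h}$.

Thus $F_h=F/\|F\|_M$ satisfies $\|(\mathcal D-h^{-1})F_h\|_M\to0$. In particular $F_h\rightharpoonup0$. A subsequence has a microlocal defect measure \cite{Ge}. This is a probability measure $\mu$ on $S^*M$ with $\langle AF_h,F_h\rangle\to\int a\,d\mu$ for every classical operator $A$ of order $0$ with principal symbol $a$. Since $\mathcal D$ is self-adjoint, $\langle[\mathcal D,A]F_h,F_h\rangle\to0$. So $\int\{|\xi|,a\}\,d\mu=0$, and $\mu$ is invariant under the geodesic flow. By (P1), its support projects into $Z$.
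\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition \ref{p:max}]
The set $D\cap M$ is a union of components of $M$. By Lemmas \ref{l:int} and \ref{l:bdry}, $Z_0$ is a nonempty compact set of uncontrolled points, and these are local minima of $\phi$. Let $-m=\max_{Z_0}\phi$ and $Z=Z_0\cap\{\phi=-m\}$. Near $Z$ we have $\phi\geq-m$, so $w\leq-\phi\leq m$, and $w=m$ exactly on $Z$. By Lemma \ref{l:geo}, $Z$ contains a geodesic. That geodesic has no controlled point, which contradicts admissibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $B\Subset U$ be a small ball. As in \cite{FI}, take a Morse function $\ell$ which equals $d(\cdot,M)$ near $M$ and is positive inside, and move its critical points into $B$ by a diffeomorphism fixing a neighbourhood of $M$. For large $\lambda$,
\begin{equation}\label{phi0}
\phi_0=e^{\lambda\ell}-1
\end{equation}
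is $0$-pseudoconvex outside $B$ and satisfies (a) on all of $M$. Hence $\Psi_N(U)<\infty$.

Now let $(D,\phi)$ be admissible with $N\subset D$ and $\Sigma_D\subset U$. Choose a neighbourhood $U'\Subset U$ of $\Sigma_D$ with $\phi\leq\max_{\Sigma_D}\phi+\e/3$ on $U'\cap\overline D$. By Proposition \ref{p:max},
\[
\|u_h\|_{L^\infty(N)}\leq e^{(\max_{\Sigma_D}\phi-\min_N\phi+\e/3)/h}\sup_{U'}|u_h| .
\]
Since $u_h$ is harmonic, $\sup_{U'}|u_h|\leq C\|u_h\|_{L^2(U)}$. If $U\Subset\Omega^\circ$ has smooth boundary, the Poisson formula also gives $\sup_{U'}|u_h|\leq C\|u_h\|_{L^2(\partial U)}$. It remains to choose $(D,\phi)$ within $\e/3$ of the infimum.
\end{proof}

\section{Geometric weights: Proof of Theorem \ref{t2}}\label{s:weights}

Every weight in this section is nonnegative and vanishes on $D\cap M$, so all boundary points are local minima. We need only check pseudoconvexity in the interior, and that every geodesic contains a point where (a) holds.

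\subsection{The Fermi collar}
Let $D=\{s<t\}$. For $0<\delta<1$ choose a smooth $q$ with $Q_{\sup}<q<Q_{\sup}+\delta$ on $[0,t]$. Solve $\psi''=q\psi'$, $\psi(0)=0$, $\psi'(0)=1$. Then $\psi''-k\psi'>0$, which says that $\psi(s)$ is $0$-pseudoconvex. So $(1+\delta)\psi(s)$ is admissible, and letting $\delta\to0$ gives $\Psi_N(H_t)\leq\psi_N(t)$.

Suppose now that $Q_*<q_1<Q_{\sup}(0)$. Every geodesic of $N$ meets the compact set $N_1=\{x\in N:k\leq q_1\}$. Choose a smooth $\zeta\geq0$, equal to $1$ on $N_1$ and compactly supported in $\{s<t_0,\ k<Q_{\sup}(s)\}$. On $\supp\zeta$, the quantities $\psi'$ and $\psi''-k\psi'$ have positive lower bounds, and $\psi$ is bounded in $C^2$, uniformly in $\delta$ and $t\geq t_0$. Hence $\psi(s)+2\eta s\zeta$ is $0$-pseudoconvex for some $\eta>0$ independent of $\delta$ and $t$. The weight
\[
\phi=\frac{\psi(s)+2\eta s\zeta}{1+\eta}
\]
satisfies (a) on $N_1$ and equals $\psi(t)/(1+\eta)$ on $H_t$. This proves (i).

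\subsection{Thin collars}
Fix $q_1>Q_*$. Choose $q\in C^\infty(N)$ with $k<q<k+\frac12(q_1-Q_*)$ on $N$, so that every geodesic meets $\{q<q_1\}$. The function $s+\frac12q(x)s^2$ is $0$-pseudoconvex on a fixed closed collar of $N$. The function
\[
\phi(x,s)=\frac{2+q_1t}{2+q(x)t}\Big(s+\frac12q(x)s^2\Big)
\]
differs from it by $O(t)$ in $C^2$, so it is also $0$-pseudoconvex there for small $t$. It satisfies (a) where $q<q_1$, and it equals $t+\frac12q_1t^2$ on $H_t$. This proves (ii).

\subsection{Beyond the cut locus}
Write $d=d(\cdot,M)$ and $D=\{d<t\}$. Fix $t<R'<R$ and $\beta,\eta>0$. Let $r$ be the distance to $\{d\geq R'\}$, so that $r\geq R'-d$. Put
\[
F(r)=(1+\beta)\int_r^{R'}\Big(\frac{S(R')}{S(\tau)}\Big)^{1+\beta}d\tau,\qquad \phi=\max\{F(r),\eta\phi_0\},
\]
where $\phi_0$ is given by \eqref{phi0} with $B\subset\{d>t\}$. Then $\phi\geq0$, and $\phi=0$ on $M$.

Let $x\in D\cap\Omega^\circ$. If $\phi(x)=\eta\phi_0(x)$, then $\eta\phi_0$ is a pseudoconvex support. Otherwise $0<r(x)<R'$, and a shortest path from $\{d\geq R'\}$ to $x$ is a geodesic in $\Omega^\circ$. Following Calabi's device, let $y_\delta$ be its point at time $\delta$, and set $\tilde r=\delta+d(\cdot,y_\delta)$. This function is smooth near $x$, and $\tilde r\geq r$ with equality at $x$. So $f=F(\tilde r)$ is a support of $\phi$. For a unit vector $e\perp\nabla\tilde r$, Hessian comparison gives at $x$
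\[
\nabla^2f(\nabla\tilde r,\nabla\tilde r)+\nabla^2f(e,e)\geq|F'(r)|\Big((1+\beta)\frac{S'(r)}{S(r)}-\frac{S'(r-\delta)}{S(r-\delta)}\Big),
\]
which is positive for small $\delta$.

Every geodesic of $M$ contains a point $x$ with $c(x)\geq R'$. For small $\delta$, the function $\tilde r=R'-\delta+d(\cdot,\exp_x(-\delta\nu))$ is smooth near $x$, and $\tilde r\geq r$ with equality at $x$. The support $F(\tilde r)$ has $\partial_sF(\tilde r)=1+\beta$ at $x$, so (a) holds.

Thus $\phi$ is admissible, and $\phi\leq\max\{F(R'-t),C\eta\}$ on $\{d=t\}$. Letting $\eta,\beta\to0$ and $R'\to R$ proves (iii). \qed

\section{The exact exponent on surfaces: Proof of Theorem \ref{t3}}\label{s:surf}

On a surface, $0$-pseudoconvexity means $df\neq0$ and $\Delta f>0$. Condition (b) means $\partial_sf>0$ and $\partial_\theta f\neq0$. We write $D=D_U$, $\Sigma=\Sigma_D$ and $\omega=\omega_{\overline U}$.

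\subsection{The extremal function}\label{s:ext}
Fix $\beta\in C_c^\infty((-1,1);[0,1])$ equal to $1$ near $0$. For $\e>0$ consider
\begin{equation}\label{pen}
\Delta W_\e=0\ \text{ in }D,\qquad W_\e|_\Sigma=0,\qquad \partial_\nu W_\e=\beta(\partial_\theta W_\e/\e)\ \text{ on }M .
\end{equation}
We use the following case of the a priori estimates of Lieberman and Trudinger \cite{LT}. Suppose a smooth harmonic function on a closed planar annulus satisfies $\partial_\nu W=G(x,\partial_\theta W)$ on the boundary, where $G$ is bounded with all its derivatives. Then its $C^{2,\alpha}$ norm is bounded in terms of these bounds and $\sup|W|$.

It follows by the method of continuity that \eqref{pen} has a smooth solution. Indeed, replace $\beta$ by $\tau\beta$, $0\leq\tau\leq1$. The linearization is a regular oblique derivative problem with a Dirichlet condition on $\Sigma$, and so it is invertible. Since $0\leq\partial_\nu W_\e\leq1$, solutions are uniformly bounded, and hence bounded in $C^\infty$ away from $M$. Near $M$ the quoted estimate applies in conformal annuli.

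\smallskip
\emph{Weights.} Let $\Delta W^0=-1$ in $D$, $W^0|_\Sigma=0$ and $\partial_\nu W^0=1$ on $M$. For small $\eta>0$ put $\phi=-W_\e-\eta W^0$. Then $\Delta\phi>0$, and $\partial_s\phi>0$ on $M$. At a point of $M$ where $\partial_\theta\phi=0$, we have $|\partial_\theta W_\e|\leq C\eta$, so that $\partial_s\phi=1+\eta$. Thus every point of $M$ satisfies (a) or (b).

These properties are stable under $C^2$-small changes. We may therefore extend $\phi$ slightly into $U$ and perturb it to a Morse function. Near each critical point there are coordinates in which $\phi=\mathrm{const}+x_1^2\pm x_2^2$, because $\Delta\phi>0$. There we add $\delta\chi|x_1|$, where $\chi\geq0$ is a cutoff equal to $1$ near the point. On $\{\pm x_1\geq0\}$ the new weight has the support $\phi\pm\delta\chi x_1$. For small $\delta$ this support is strictly subharmonic and has no critical point in $\{\pm x_1\geq0\}$. (This is a variant of Burq's use of two weights \cite{Bu}.) The new weight is admissible, and all the changes can be made arbitrarily small. Hence
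\begin{equation}\label{PsiW}
\Psi_N(U)\leq\max_NW_\e .
\end{equation}

\smallskip
\emph{The limit $\e\to0$.} Along a subsequence, $\partial_\nu W_\e$ converges weak-$*$ in $L^\infty(M)$. Then $W_\e$ converges to a harmonic function $W$, uniformly on $\overline D$ and smoothly away from $M$. Let $x+iy$ be a conformal coordinate on a collar of a component $\{y=0\}$ of $M$. The function $\partial_xW_\e\,\partial_yW_\e$ is harmonic, and by \eqref{pen} it is $O(\e)$ on $M$. By the maximum principle, $\partial_xW\partial_yW$ extends continuously by $0$ to $M$. By reflection, $(\partial_xW-i\partial_yW)^2$ extends holomorphically across $M$. Taking square roots, we find that $W\in C^{1,1/2}(\overline D)$ and that \eqref{compl} holds. So $W\in\mathcal W_U$.

Let $W'\in\mathcal W_U$ and suppose $W'-W_\e$ has a positive maximum. It is attained at a point of $M$, where $\partial_\theta W'=\partial_\theta W_\e$ and, by Hopf's lemma, $\partial_\nu W'>\partial_\nu W_\e\geq0$. Then \eqref{compl} gives $\partial_\theta W'=0$. Hence $\partial_\nu W_\e=1$, which contradicts $\partial_\nu W'\leq1$. So $W'\leq W_\e$, and $W$ is the largest element $W_U$. By \eqref{PsiW}, $\Psi_N(U)\leq\max_NW_U$. We also note that $W>0$ on $M$, since $a(1-\omega)\in\mathcal W_U$ for small $a>0$.

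Finally, suppose $N$ is the only component of $M$ in its component of $D$. Where $W|_N$ is maximal, Hopf's lemma gives $\partial_\nu W>0$, so $\partial_\theta W=0$ nearby. The set of such points is open and closed in $N$. Thus $W=a(1-\omega)$ on this component of $D$. The largest $a$ allowed by \eqref{compl} is $1/\max_N|\nabla\omega|$. This proves (i).

\subsection{Envelopes}
Let $v\in C^\infty(\Omega)$. A \emph{basin} of $v$ is a set $B\subset M$ on which $v$ equals a constant $c_B$, and which is of one of two types:
\begin{itemize}
\item a component of $M$;
\item an open arc inside a closed arc $I_B$, such that $v\geq c_B$ on $I_B$ and $v>c_B$ at both ends of $I_B$.
\end{itemize}
We call $v$ an \emph{envelope} if $\Delta v>0$ on $\Omega$, $\partial_\nu v<1$ on $M$, and the set $\{x\in M:\partial_\nu v\geq0\}$ is covered by basins.

\begin{lem}\label{l:env}
For small $\eta>0$ there is an envelope $v$ with $v\leq3\eta$ on $U$ and $v\geq W_U-\eta$ on $M$.
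\end{lem}

\begin{proof}
Let $W=W_U$, $5\eta<\min_MW$ and $v_1=W+\eta\omega$ on $\overline D$. Since $\partial_\nu\omega<0$ on $M$, we have $\partial_\nu v_1<1$. For the same reason $P=\{\partial_\nu v_1\geq0\}$ is a compact subset of $\{\partial_\nu W>0\}$. It meets finitely many components of this open set. Each of them is a circle or an open arc, and $v_1=W$ is constant on it.

In each such arc choose a closed subarc whose interior contains the corresponding part of $P$. Mollify $v_1|_M$ so finely that it stays constant on these subarcs. Then add small nonnegative bumps, positive at their endpoints and supported away from $P$. The result is smooth and arbitrarily close to $v_1|_M$ in $C^{1,1/4}$, and its basins cover a fixed neighbourhood of $P$.

Let $v_2$ be harmonic in $D$, with these values on $M$ and the value $\eta$ on $\Sigma$. It is $C^1$-close to $v_1$, so it satisfies the boundary requirements for an envelope. Extend it by $\eta$ to $\Omega\setminus D$. Let $\Gamma$ be smooth and convex, equal to $3\eta$ on $(-\infty,2\eta]$ and to the identity on $[4\eta,\infty)$. Then $\Gamma(v_2)$ is smooth and subharmonic, and it equals $v_2$ near $M$. To obtain $v$, add a small positive multiple of the solution of $\Delta f=1$, $f|_M=0$.
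\end{proof}

\subsection{Eigenfunctions with a prescribed envelope}
The next two lemmas follow a scheme used for Laplace eigenfunctions in \cite{OAI}: choose a quasimode with nonvanishing first jet, absorb its error into the metric, and make the eigenvalue simple.

\begin{lem}\label{l:real}
Let $v$ be an envelope for $g$. There are metrics $g_h$, converging to $g$ in $C^\infty$ as $h\to0$, and solutions $u$ of \eqref{steklov} for $g_h$, such that $|u|\leq Ce^{v/h}$ on $\Omega$ and
\[
\|u\|_{L^2(N)}\geq e^{(\max_Nv-o(1))/h}\quad\text{for every component $N$ of $M$.}
\]
\end{lem}

\begin{proof}
Call a function \emph{negligible} if its product with $e^{-v/h}$ is $O(h^\infty)$ in $C^\infty$. Extend arclength to an almost holomorphic coordinate $\theta+iy$ near $M$. Then $M=\{y=0\}$, $\partial_y=\partial_s$ on $M$, and $g$ is conformal to $d\theta^2+dy^2+O(y^\infty)$. Let $\rho=1+O(h)$ be constant near each component $N$ of $M$, with $\rho|N|/h\in2\pi\mathbb Z$.

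\smallskip
\emph{Step 1: boundary waves.} Cover $P=\{\partial_\nu v\geq0\}$ by finitely many basins $B$. For an arc $B$, take $\chi_B(\theta)$ supported in $I_B$ and equal to $1$ on $B$, with $v>c_B$ on $\supp d\chi_B$. For a component $B$, let $\chi_B$ be its indicator function. The first family of waves consists of the real and imaginary parts of
\begin{equation}\label{wave1}
\chi_B(\theta)\,e^{(c_B+i\rho(\theta+iy))/h}.
\end{equation}
Next take $\chi_0\in C_c^\infty(M\setminus P)$ equal to $1$ near $M\setminus\bigcup B$. On each component $N$, let $a$ be $\chi_0$ times one of the functions $1$, $\cos(2\pi\theta/|N|)$, $\sin(2\pi\theta/|N|)$. Let $\tilde a$ and $\tilde v$ be almost holomorphic extensions of $a$ and $v|_M$, with $\tilde a$ supported over $\supp a$. The second family consists of
\begin{equation}\label{wave2}
\Re\big[(h\partial_\theta+i\rho)(\tilde a\,e^{\tilde v/h})\big].
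\end{equation}

List both families as $f_1,\dots,f_J$. Each satisfies $h\partial_\nu f_j=\rho f_j$ on $M$. In a fixed thin collar, for some $c>0$,
\begin{equation}\label{wavebd}
|\partial^\alpha f_j|\leq C_\alpha h^{-|\alpha|}e^{(v-cy)/h}.
\end{equation}
For \eqref{wave1} this holds because $v\geq c_B$ on $\supp\chi_B$ and $\partial_yv>-1$ on $M$. For \eqref{wave2} it holds because $\Re\tilde v=v(\theta,0)+O(y^2)$ and $\partial_yv>0$ on $\supp\chi_0$. Cut the $f_j$ off in $y$ inside this collar. Then every $\Delta f_j$ is negligible. Indeed, the failure of holomorphy contributes factors $O(y^\infty)e^{-cy/h}=O(h^\infty)$, while the derivatives of $\chi_B$ and of the cutoff in $y$ contribute exponentially small terms.

\smallskip
\emph{Step 2: a nondegenerate combination.} For $\tau\in[0,1]^J$ put $f=\sum\tau_jf_j$, and consider the linear maps
\[
L_x\tau=e^{-v/h}(f,h\partial_\theta f)(x)\in\R^2,\qquad x\in M .
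\]
Each has a right inverse of norm $O(h^{-2})$, uniformly in $x$. In a chosen basin this is clear from \eqref{wave1}. Elsewhere the three amplitudes $a$ span all $2$-jets at $x$, and an amplitude with $a(x)=0$ contributes $(ha',\,2hv'a'+h^2a'')$.

So $\{\tau:|L_x\tau|\leq2h^6\}$ has measure $O(h^8)$ for each $x$. The map $x\mapsto L_x\tau$ has Lipschitz constant $O(h^{-1})$. Summing over a net of spacing $ch^7$, we exclude a set of measure $O(h)$. Hence we can fix $\tau$ with $|L_x\tau|\geq h^6$ for all $x\in M$.

\smallskip
\emph{Step 3: an exact harmonic function.} Extend $g$ and $v$ to a slightly larger open surface $\Omega'$ on which $\Delta v\geq c>0$. In a conformal chart, integration by parts gives Carleman's inequality
\[
\int|\bar\partial z|^2e^{2v/h}\geq\frac1{2h}\int\Delta v\,|z|^2e^{2v/h},\qquad z\in C_c^\infty .
\]
Apply it to a real $z$ and to $\partial z$. This gives
\[
\|e^{v/h}z\|+\|e^{v/h}\nabla z\|\leq Ch^{1/2}\|e^{v/h}\Delta z\| .
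\]
For small $h$, a partition of unity extends this to $z\in C_c^\infty(\Omega')$, since the commutators are absorbed on the left.

Extend $\Delta f$ to a negligible function $G$ on $\Omega'$. By the Hahn--Banach theorem there is $f'$ with $\Delta f'=G$ and $\|e^{-v/h}f'\|\leq C\|e^{-v/h}G\|$. Interior estimates at scale $h$ show that $f'$ is negligible on $\Omega$. Thus $u=f-f'$ is harmonic, $r=h\partial_\nu u-\rho u$ is negligible on $M$, and
\begin{equation}\label{nondeg}
|\partial^\alpha u|\leq C_\alpha h^{-|\alpha|}e^{v/h}\ \text{ on }\Omega,\qquad |u|+|h\partial_\theta u|\geq ch^6e^{v/h}\ \text{ on }M .
\end{equation}
These estimates imply both bounds in the lemma.

\smallskip
\emph{Step 4: correcting the metric.} By \eqref{nondeg}, we can write $r=b_0u+b_1h\partial_\theta u$ with
\[
(b_0,b_1)=\frac{r\,(u,h\partial_\theta u)}{u^2+(h\partial_\theta u)^2}=O(h^\infty)\quad\text{in }C^\infty(M).
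\]
Also $|h\nabla u|\geq ch^6e^{v/h}$ for $0\leq y\leq h^8$. Orient this collar so that $*du=\partial_\nu u\,d\theta$ along $M$. Take $\chi\in C_c^\infty((-1,1))$ equal to $1$ near $0$, and put
\[
\alpha=*du-d\big(\chi(y/h^8)\,h\,b_1u\big),\qquad g'=\frac{du^2+\alpha^2}{|du|_g^2}.
\]
Extend $g'$ by $g$ outside the collar. Then $g'=g+O(h^\infty)$ in $C^\infty$. The form $*_{g'}du=\alpha$ is closed, so $u$ is harmonic for $g'$. Along $M$,
\[
h\alpha=(\rho+b_0-h\partial_\theta b_1)\,u\,d\theta .
\]
Multiply $g'$ by a conformal factor, equal to $1+O(h)$ in $C^\infty$, that makes the boundary length element $(\rho+b_0-h\partial_\theta b_1)\,d\theta$. For the resulting metric $g_h$, the function $u$ solves \eqref{steklov}.
\end{proof}

\begin{lem}\label{l:simple}
Let $u$ be a Steklov eigenfunction of a surface $(\Omega,g)$ with eigenvalue $h^{-1}$. There are metrics converging to $g$ in $C^\infty$ for which $h^{-1}$ is a simple eigenvalue, with eigenfunctions converging uniformly to $u$.
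\end{lem}

\begin{proof}
Let $B$ be a neighbourhood of a boundary point, with $u\neq0$ on $\overline B$. Let $X$ be a vector field supported in $B$ with $X=-a\nu$ on $M$, where $a\geq0$ and $a\not\equiv0$. For $\tau\geq0$ its flow $T_\tau$ maps $\Omega$ onto a domain $\Omega_\tau\subset\Omega$. On $\partial\Omega_\tau$ put $\rho_\tau=h\partial_\nu u/u$ in $B$ and $\rho_\tau=1$ elsewhere. Then $u$ lies in the kernel of the form
\[
q_\tau(f)=\int_{\Omega_\tau}|\nabla f|^2-h^{-1}\int_{\partial\Omega_\tau}\rho_\tau f^2 .
\]
The pullbacks $\tilde q_\tau$ of $q_\tau$ by $T_\tau$ are a smooth family of bounded forms on $H^1(\Omega)$. The kernel of $\tilde q_\tau$ is the $h^{-1}$-eigenspace of a metric $g_\tau$ conformal to $T_\tau^*g$, and we can choose $g_\tau\to g$. This kernel contains $u\circ T_\tau$.

Suppose it has dimension at least two along a sequence $\tau\to0^+$. Choose $f_\tau$ in it, normalized and orthogonal to $u$ in $L^2(M)$. A subsequence converges weakly in $H^1$ to a nonzero $f\in\ker q_0$ orthogonal to $u$, and $f$ is smooth. The associated bilinear forms satisfy $(\tilde q_\tau-q_0)(f_\tau,f)=0$. Dividing by $\tau$ and passing to the limit gives $\partial_\tau\tilde q_\tau(f)|_{\tau=0}=0$. Since $q_\tau(f)=\tilde q_\tau(f\circ T_\tau)$ and $f\in\ker q_0$, also $\partial_\tau q_\tau(f)|_{\tau=0}=0$.

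On the other hand, the divergence theorem for $f^2\nabla u/u$ gives Picone's identity
\[
q_0(f)-q_\tau(f)=\int_{\Omega\setminus\Omega_\tau}u^2|\nabla(f/u)|^2 .
\]
Hence $\int_Ma\,u^2|\nabla(f/u)|^2=0$. So for some constant $c$, the harmonic function $f-cu$ has zero Cauchy data on an arc. By unique continuation $f=cu$, a contradiction.
\end{proof}

\subsection{Completion of the proof}
Let $\mathcal V$ be a countable dense subset of $C(\Omega)$. For $v'\in\mathcal V$, rational $\delta>0$ and $m\in\mathbb N$, let $\mathcal G(v',\delta,m)$ be the set of metrics having a simple eigenvalue $h^{-1}>m$ with an eigenfunction $u$ such that
\[
|u|<e^{(v'+\delta)/h}\ \text{ on }\Omega,\qquad \|u\|_{L^2(N)}>e^{(\max_Nv'-\delta)/h}
\]
for every component $N$ of $M$. Simple eigenpairs depend continuously on the metric, so these sets are open and their boundaries are nowhere dense. Let $\mathcal R$ be the complement of the union of these boundaries.

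Let $g\in\mathcal R$ and let $v$ be the envelope from Lemma \ref{l:env}. Choose $v'\in\mathcal V$ with $|v-v'|<\delta/2$. By Lemmas \ref{l:real} and \ref{l:simple}, $g$ lies in the closure of $\mathcal G(v',\delta,m)$ for every $m$. It therefore lies in each of these sets. So the upper limit in (ii) is at least
\[
\max_Nv-\sup_Uv-3\delta\geq\max_NW_U-4\eta-3\delta .
\]
By Theorem \ref{t1} and part (i), it is at most $\Psi_N(U)\leq\max_NW_U$. Letting $\eta,\delta\to0$ proves (ii). \qed

\section{Cauchy data on an arc: Proof of Theorem \ref{t4}}\label{s:cauchy}

Normalize $u=u_h$ in $L^2(M)$. On a surface, $\mathcal D^2+\partial_\theta^2$ is a smoothing operator \cite{GPPS}. Hence $h^2u_{\theta\theta}+u=O(h^\infty)$ in $C^\infty(M)$. On $M$, the function $|h\nabla u|^2=u^2+h^2u_\theta^2$ therefore has derivative $O(h^\infty)$ and integral $2+O(h^\infty)$. So it equals $2/|M|+O(h^\infty)$ in $C^\infty(M)$. By \eqref{steklov}, with $k$ the curvature of $M$,
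\[
\tfrac12\partial_\nu|\nabla u|^2=h^{-1}(u_\theta^2-uu_{\theta\theta})-k|\nabla u|^2 .
\]
It follows that $\partial_\nu\log|\nabla u|=h^{-1}+O(1)$ on $M$.

Let $\Delta f$ equal the Gauss curvature of $\Omega$, with $f=\log|h\nabla u|$ on $M$. Then $f$ is bounded in $C^1(\Omega)$, uniformly in $h$. Since $\partial u$ is holomorphic in conformal charts, $p=\log|h\nabla u|-f$ is subharmonic, and it vanishes on $M$. The two-constants theorem gives $p\leq-A\omega_K$, where $A=-\max_Kp\geq0$. Comparing normal derivatives on $M$, we get
\[
A|\nabla\omega_K|\leq\partial_\nu p\leq h^{-1}+C .
\]
Thus $A\leq\kappa/h+C$, which is the asserted bound.

For optimality, take smoothly bounded neighbourhoods $U_j$ decreasing to $K$. Then $\omega_{\overline{U_j}}\to\omega_K$ in $C^1$ near $M$, and $\max_K|\nabla u_h|\leq C_j\|u_h\|_{L^2(U_j)}$. The claim follows from Theorem \ref{t3} applied to $U_j$. \qed

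\begin{thebibliography}{CGGS24}

\bibitem[BP87]{BP} G. Barles and B. Perthame, \emph{Discontinuous solutions of deterministic optimal stopping time problems}, RAIRO Mod\'el. Math. Anal. Num\'er. 21 (1987).

\bibitem[Bur98]{Bu} N. Burq, \emph{D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel}, Acta Math. 180 (1998).

\bibitem[CGGS24]{CGGS} B. Colbois, A. Girouard, C. Gordon and D. Sher, \emph{Some recent developments on the Steklov eigenvalue problem}, Rev. Mat. Complut. 37 (2024).

\bibitem[FI96]{FI} A. V. Fursikov and O. Yu. Imanuvilov, \emph{Controllability of Evolution Equations}, Seoul National University, 1996.

\bibitem[GT19]{GT19} J. Galkowski and J. A. Toth, \emph{Pointwise bounds for Steklov eigenfunctions}, J. Geom. Anal. 29 (2019).

\bibitem[GT21]{GT21} J. Galkowski and J. A. Toth, \emph{Lower bounds for Steklov eigenfunctions}, arXiv:2112.11415.

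\bibitem[GW26]{GW} J. Galkowski and R. P. T. Wang, \emph{Lower bounds on Steklov eigenfunctions for a class of curvilinear polygons}, arXiv:2610.31387.

\bibitem[G\'er91]{Ge} P. G\'erard, \emph{Microlocal defect measures}, Comm. Partial Differential Equations 16 (1991).

\bibitem[GPPS14]{GPPS} A. Girouard, L. Parnovski, I. Polterovich and D. Sher, \emph{The Steklov spectrum of surfaces: asymptotics and invariants}, Math. Proc. Cambridge Philos. Soc. 157 (2014).

\bibitem[HL01]{HL} P. D. Hislop and C. V. Lutzer, \emph{Spectral asymptotics of the Dirichlet-to-Neumann map on multiply connected domains in $\R^d$}, Inverse Problems 17 (2001).

\bibitem[LLR22]{LLR} J. Le Rousseau, G. Lebeau and L. Robbiano, \emph{Elliptic Carleman Estimates and Applications to Stabilization and Controllability, Volume I}, Birkh\"auser, 2022.

\bibitem[LR95]{LR} G. Lebeau and L. Robbiano, \emph{Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial Differential Equations 20 (1995).

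\bibitem[LT86]{LT} G. M. Lieberman and N. S. Trudinger, \emph{Nonlinear oblique boundary value problems for nonlinear elliptic equations}, Trans. Amer. Math. Soc. 295 (1986).

\bibitem[Ope26]{OAI} OpenAI, \emph{Smooth counterexamples to Yau's nodal upper bound in dimensions three and four}, preprint, 2026, github.com/openai/math.

\bibitem[PST19]{PST} I. Polterovich, D. Sher and J. A. Toth, \emph{Nodal length of Steklov eigenfunctions on real-analytic Riemannian surfaces}, J. Reine Angew. Math. 754 (2019).

\bibitem[RT74]{RT} J. Rauch and M. Taylor, \emph{Exponential decay of solutions to hyperbolic equations in bounded domains}, Indiana Univ. Math. J. 24 (1974).

\bibitem[WZ24]{WZ} X. Wang and C. Zhang, \emph{A few sharp estimates of harmonic functions with applications to Steklov eigenfunctions}, arXiv:2412.13955.

\bibitem[Zhu15]{Zhu} J. Zhu, \emph{Geometry and interior nodal sets of Steklov eigenfunctions}, arXiv:1510.07300.

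\bibitem[Zwo12]{Zw} M. Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
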